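\documentclass[12pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimA}{\dim_{\rm A}}
\newcommand{\Ok}{\mathcal{O}_a}

\begin{document}

\title[The dimensions of Okamoto's function]{An elementary approach to the
dimensions of Okamoto's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics subject classification: 28A80, 37C45.\\
\indent Keywords: Okamoto's function, self-affine sets, Hausdorff dimension,
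Assouad dimension, level sets.}

\begin{abstract}
Prokaj and B\'ar\'any determined the Hausdorff, box and Assouad dimensions of
the graph of Okamoto's function, and the dimensions of its largest and of its
typical level sets, for all parameters outside a set of dimension zero. We give
a short proof of their theorems. For the graph and the largest level sets it
uses only textbook facts. In particular, a one-page martingale argument takes
the place of the inverse theorems of Hochman and Shmerkin.
\end{abstract}

\maketitle

\section{Introduction}

For $a\in(0,1)$ consider the maps $g_i(x)=(x+i-1)/3$, $i=1,2,3$, and
\begin{equation}\label{eq:S}
 S_1(y)=ay,\qquad S_2(y)=(1-2a)y+a,\qquad S_3(y)=ay+1-a.
\end{equation}
Okamoto's function \cite{Ok} is the unique continuous map
$T_a\colon[0,1]\to[0,1]$ with
\begin{equation}\label{eq:T}
 T_a\circ g_i=S_i\circ T_a\qquad(i=1,2,3).
\end{equation}
Its graph $\Ok$ is the attractor of the planar iterated function system (IFS)
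formed by the maps $f_i(x,y)=(g_i(x),S_i(y))$. We denote its level sets by
$L_y=T_a^{-1}(y)$.

The first studies of this family concerned differentiability; see Okamoto
\cite{Ok} and Allaart \cite{Al}. The box dimension of the graph is covered by
\cite[Example~11.4]{Fa}, and Baker and Bender \cite{BB} examined the size of the
level sets. The Hausdorff and Assouad dimensions are harder to find, because
the intervals $S_i[0,1]$ overlap when $a>1/2$. Prokaj and B\'ar\'any \cite{PB}
computed them for typical $a$.

Two recent developments are related, but do not recover their results.
Ma{\l}ysz \cite{Ma} treats affine interpolation functions under a rank condition
that fails for $T_a$. The solution of the exact overlaps conjecture
\cite{KK,OAI} describes a self-similar measure at its typical points, whereas
the Assouad dimension calls for an estimate at every point.

\subsection{Results and new ingredients}

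We give a new proof of the three main theorems of \cite{PB}. Throughout,
\[
 \kappa=4a-1,\qquad s_0=1+\frac{\log\kappa}{\log3}.
\]

\begin{theorem}[Main Theorem 1]\label{thm:1}
For every $a\in(\frac12,1)$ outside a set of Hausdorff dimension zero,
\[
 \dimH\Ok=\dim_{\rm B}\Ok=\dimA\Ok=s_0.
\]
\end{theorem}

\begin{theorem}[Main Theorem 2]\label{thm:2}
For every $a\in(\frac12,1)$ outside a set of Hausdorff dimension zero, and for
every $y\in[0,1]$,
\[
 \dimH L_y\le\overline{\dim}_{\rm B}L_y\le\dimA L_y\le s_0-1.
\]
\end{theorem}

\begin{theorem}[Main Theorem 3]\label{thm:3}
For every $a\in(\frac12,1)$ outside a set of Hausdorff dimension zero,
$\dimH L_y=s_0-1$ for Lebesgue almost every $y\in[0,1]$.
\end{theorem}

We keep the general plan of \cite{PB}: show that \eqref{eq:S} is exponentially
separated for typical $a$, deduce that a natural self-similar measure $\mu$
satisfies $\mu(B(x,r))\le C_\eps r^{1-\eps}$, and return to the graph. Each of
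the three steps is done differently.

\emph{Separation} (Section~\ref{sec:sep}). In \cite{PB} this requires three
families of auxiliary functions, a study of their Taylor coefficients and a
covering lemma of Hochman. We use only that $T_{1/3}$ is the identity, together
with a normal family argument.

\emph{The estimate for $\mu$} (Section~\ref{sec:frost}). In \cite{PB} this comes
from Shmerkin's theorem on $L^q$ dimensions \cite{Sh19}, whose proof relies on
the asymmetric Balog--Szemer\'edi--Gowers theorem and on Bourgain's work on
sumsets. We prove the estimate directly. The main new idea is
Lemma~\ref{lem:conv}.

\emph{Return to the graph} (Sections~\ref{sec:graph} and~\ref{sec:typ}).
Theorems~\ref{thm:1} and~\ref{thm:2} follow from that estimate by counting
squares. This replaces the Feng--Hu formula \cite{FH}, the slicing theorem of
\cite{ABK} and the analysis of weak tangents. For Theorem~\ref{thm:3} we add a
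second moment computation and the classical Erd\H{o}s--Kahane estimate. The
latter is the only result beyond textbook level that we quote, and
Theorems~\ref{thm:1} and~\ref{thm:2} do not depend on it.

\section{Preliminaries}

\subsection{Facts from dimension theory}

We refer to \cite{Fa,Fr} for the definitions of the dimensions. Balls and cubes
are closed, cubes are parallel to the axes, and $|E|$ is the Lebesgue measure of
$E\subset\R$. Every bounded set satisfies
\begin{equation}\label{eq:chain}
 \dimH E\le\underline{\dim}_{\rm B}E\le\overline{\dim}_{\rm B}E\le\dimA E.
\end{equation}
By the mass distribution principle, $\dimH E\ge t$ if $E$ carries a non-zero
measure that gives mass at most $C3^{-nt}$ to each cube of side $3^{-n}$. By
definition, $\dimA E\le t$ if, for all $n,k\ge0$, the part of $E$ in any cube of
side $3^{-n}$ can be covered by $C3^{kt}$ cubes of side $3^{-n-k}$.

If a compactly supported probability measure $\omega$ on $\R$ satisfies
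$\omega(B(x,r))\le Cr^{1-\sigma/2}$ for all $x$ and $r$, where $0<\sigma<1$,
then its $(1-\sigma)$-energy is finite. Equivalently \cite[Lemma~12.12]{Mat},
\begin{equation}\label{eq:energy}
 \int|\widehat\omega(\xi)|^2|\xi|^{-\sigma}\,d\xi<\infty,
 \qquad\text{where }\widehat\omega(\xi)=\int e^{i\xi x}\,d\omega(x).
\end{equation}

\subsection{Iterated function systems}

A \emph{self-similar IFS on $[0,1]$} is a finite family of maps
$S_i(x)=r_ix+t_i$, $i\in\mathcal I$, with $0<|r_i|<1$ and
$S_i[0,1]\subset[0,1]$. Let $r_{\min}$ and $r_{\max}$ be the smallest and the
largest $|r_i|$. For a word $w=w_1\dots w_n\in\Sigma_n=\mathcal I^n$ we write
\[
 S_w(x)=S_{w_1}\circ\dots\circ S_{w_n}(x)=r_wx+t_w,\qquad J_w=S_w[0,1].
\]
A probability vector $(p_i)$ determines the self-similar measure
$\mu=\sum_ip_iS_i\mu$, which is supported in $[0,1]$. Put
$p_w=p_{w_1}\cdots p_{w_n}$. For $0<r<1$ let $\mathcal M_r$ consist of the words
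with $|r_w|\le r$ that have no proper prefix with this property. Then
$|r_w|\ge r_{\min}r$ for $w\in\mathcal M_r$, and
\begin{equation}\label{eq:ss}
 \mu=\sum_{w\in\Sigma_n}p_w\,S_w\mu=\sum_{w\in\mathcal M_r}p_w\,S_w\mu .
\end{equation}

\begin{definition}
The IFS satisfies the \emph{strong exponential separation condition} (SESC) if
there is $\delta>0$ such that, for all large $n$, any two distinct words
$v,w\in\Sigma_n$ with $r_v=r_w$ satisfy $|t_v-t_w|\ge\delta^n$.
\end{definition}

For the system \eqref{eq:S} we also put $I_w=g_w[0,1]$, where $g_w$ is the
corresponding composition. These are the triadic intervals, and
$T_a(I_w)\subset J_w$ by \eqref{eq:T}. A closed interval of length $3^{-n}$
meets at most three intervals $I_w$ with $w\in\Sigma_n$.

\subsection{Two classical estimates}

Azuma's inequality \cite{Az} states that martingale differences
$X_0,\dots,X_{K-1}$ with $|X_k|\le M$ satisfy
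\begin{equation}\label{eq:azuma}
 \Pb(X_0+\dots+X_{K-1}\ge K)\le e^{-K/(2M^2)}.
\end{equation}
The second estimate is needed only in Section~\ref{sec:typ}. For its short
proof see \cite[Section~6]{PSS} or \cite[Section~2]{Sh14}.

\begin{theorem}[Erd\H{o}s \cite{Er}, Kahane \cite{Ka}]\label{thm:EK}
There is a set $\mathcal K\subset(0,1)$ with $\dimH\mathcal K=0$ such that, for
each $\lambda\in(0,1)\setminus\mathcal K$, there are $C>0$ and $\sigma\in(0,1)$
with $\prod_{k\ge0}|\cos(\lambda^k\xi)|\le C|\xi|^{-\sigma}$ for all $\xi\ne0$.
\end{theorem}

\section{Establishing strong exponential separation}\label{sec:sep}

\begin{theorem}\label{thm:sep}
There is a set $\mathcal E\subset(\frac12,1)$ with $\dimH\mathcal E=0$ such that
the IFS \eqref{eq:S} satisfies the SESC for every
$a\in(\frac12,1)\setminus\mathcal E$.
\end{theorem}

The statement is from \cite{PB}, and the covering argument at the end of the
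proof goes back to Hochman \cite{Ho}. We let the parameter range over the disc
$D=\{z\in\mathbb C:|2z-1|<1\}$, which has diameter one. Let $\mathcal P$ be the
family of all polynomials $P$ such that
\[
 |P(1/3)|\ge\frac19\qquad\text{and}\qquad
 |P(z)|\le\frac{8}{1-|2z-1|}\quad\text{for all }z\in D.
\]

\begin{lemma}\label{lem:factor}
If $v,w\in\Sigma_n$ are distinct, then $t_w-t_v=a^i(1-2a)^jP(a)$ for all $a$,
with some $P\in\mathcal P$ and some $i,j\ge0$ satisfying $i+j\le n$.
\end{lemma}

\begin{proof}
We have $T_a(g_u(0))=t_u$ for every word $u$, and $T_a(1)=1$. So, for each
triadic rational $x\in[0,1]$, the value $T_a(x)$ is a polynomial in $a$, which
we may evaluate at $z\in D$. For such $z$ the maps \eqref{eq:S} have
translations of modulus at most $1$ and ratios of modulus at most
$(1+|2z-1|)/2$. Summing a geometric series gives
\begin{equation}\label{eq:bounded}
 |T_z(x)|\le2/(1-|2z-1|).
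\end{equation}

Let $x=g_v(0)$ and $x'=g_w(0)$, say with $x<x'$. Choose $0\le k\le n$ with
$3^{-k-1}<x'-x\le3^{-k}$. Then $[x,x']$ lies in one interval $I_u$ with
$u\in\Sigma_k$, or in two adjacent ones. By \eqref{eq:T}, the difference
$T_z(x')-T_z(x)$ is accordingly a sum of one or two terms
\[
 r_u(z)\big(T_z(\xi')-T_z(\xi)\big),\qquad
 \xi,\xi'\in[0,1]\text{ triadic rationals}.
\]
If there is one term, put $M=r_u$. Two adjacent words have a common prefix
followed by $13\dots3$ and $21\dots1$, or by $23\dots3$ and $31\dots1$. So if
there are two terms, their ratios are $zM$ and $(1-2z)M$ for a common $M$. In
both cases $M=z^i(1-2z)^j$ with $k-1\le i+j\le k$.

The polynomial $P=(T_z(x')-T_z(x))/M$ has the required upper bound by
\eqref{eq:bounded}. Since $T_{1/3}$ is the identity,
$P(1/3)=3^{i+j}(x'-x)\ge1/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
It suffices to consider $a$ in a compact interval $J\subset(\frac12,1)$. Take an
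open disc $D'$ that contains $J$ and $1/3$ and has closure in $D$.

By Montel's theorem $\mathcal P$ is a normal family on $D$, and none of its
limits vanishes at $1/3$. By Hurwitz's theorem there is $N$ such that every
$P\in\mathcal P$ has at most $N$ zeros $z_l$ in $D'$, counted with multiplicity.
The quotients $P(z)/\prod_l(z-z_l)$ are uniformly bounded on $D'$, by the
maximum principle on a slightly larger disc. They have no zeros in $D'$, and
their modulus at $1/3$ is at least $1/9$. Applying the theorems of Montel and
Hurwitz once more, we find $c>0$ such that
\begin{equation}\label{eq:zeros}
 |P(a)|\ge c\prod_l|a-z_l|\qquad(P\in\mathcal P,\ a\in J).
\end{equation}

Let $Z_n$ be the set of zeros in $D'$ of the polynomials that
Lemma~\ref{lem:factor} assigns to the pairs in $\Sigma_n$. Then
$\#Z_n\le N9^n$. For $0<\delta<1$ let $\mathcal E_\delta$ be the set of
$a\in J$ that are within $\delta^n$ of $Z_n$ for infinitely many $n$. The series
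$\sum_n9^n\delta^{nt}$ converges for $t>\log9/\log(1/\delta)$, so
$\dimH\mathcal E_\delta\le\log9/\log(1/\delta)$. Hence
$\bigcap_\delta\mathcal E_\delta$ has dimension zero. If
$a\in J\setminus\mathcal E_\delta$, then Lemma~\ref{lem:factor} and
\eqref{eq:zeros} give $|t_v-t_w|\ge c\,(2a-1)^n\delta^{Nn}$ for all large $n$
and all distinct $v,w\in\Sigma_n$.
\end{proof}

\section{Proving the Frostman estimate}\label{sec:frost}

\begin{theorem}\label{thm:frost}
Consider a self-similar IFS on $[0,1]$ that satisfies the SESC, and a
probability vector with $p_i\le|r_i|$ for all $i$. Let $\mu$ be the self-similar
measure. For every $\eps\in(0,1)$ there is $C_\eps$ such that
\[
 \mu(B(x,r))\le C_\eps r^{1-\eps}\qquad(x\in\R,\ r>0).
\]
\end{theorem}

This is a special case of Shmerkin's results
\cite[Theorem~6.6 and Lemma~1.7]{Sh19}. A reader who is content to quote them,
as is done in \cite{PB}, can go straight to Section~\ref{sec:graph}.

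The reduction to an estimate for convolutions, in Section~\ref{sec:end}, follows
the scheme of Hochman \cite{Ho} and Shmerkin \cite{Sh19}. Estimates in the
spirit of Lemma~\ref{lem:conv} have been obtained for regular and porous sets by
Dyatlov and Zahl \cite{DZ}, Cladek and Tao \cite{CT} and Shmerkin \cite{Sh25},
using additive combinatorics or inverse theorems. The martingale proof below is,
as far as we know, new.

\subsection{Convolution with a function on a sparse set}

\begin{definition}
Let $b\ge2$ and $R,K\ge1$ be integers. A Borel set $A\subset\R$ is
\emph{$(b,R,K)$-sparse} if there are Borel sets $G_0,\dots,G_{K-1}$ such that
\begin{enumerate}
\item[(i)] $|G_k\cap J|\le|J|/2$ for every interval $J$ of length $Rb^{-k}$;
\item[(ii)] for each $x\in A$, we have $B(x,b^{-k})\subset G_k$ for all but at
most $K/(2b^2)$ indices $k$.
\end{enumerate}
\end{definition}

The point of (i) is that a bounded function can have constant positive slope on
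$G_k$, since it has room to come back down elsewhere. Such functions let us read
off the digits of $u$ from the pair $(x,x+u)$, as a sum of one term depending on
$x$ and one depending on $x+u$.

\begin{lemma}\label{lem:conv}
Let $A$ be $(b,R,K)$-sparse. Let $\eta$ be a probability measure on $[0,1)$ that
gives mass at most $e^{-7K}$ to each interval $[jb^{-K},(j+1)b^{-K})$. If
$2\le q<\infty$ and $f\ge0$ vanishes outside $A$, then
\[
 \|\eta*f\|_q\le3\gamma^{1/q}\|f\|_q,\qquad\text{where }
 \gamma=e^{-K/(2R^2b^4)}.
\]
\end{lemma}

\begin{proof}
Enlarge $G_k$ so that it fills exactly half of each interval
$[jRb^{-k},(j+1)Rb^{-k})$, and put
\[
 \psi_k(x)=b^{k+1}\int_0^x\big(2\cdot\one_{G_k}(t)-1\big)\,dt .
\]
Then $|\psi_k|\le Rb$, the function $\psi_k$ is $b^{k+1}$-Lipschitz, and it has
slope $b^{k+1}$ on every interval contained in $G_k$.

Let $U=\sum_{k\ge0}d_kb^{-k-1}$ be the base $b$ expansion of a random point with
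law $\eta$. Put
\[
 e_k=\Ex[d_k\mid d_0,\dots,d_{k-1}],\qquad \xi_k=d_k-e_k,\qquad
 V_k=\sum_{j<k}d_jb^{-j-1}+e_kb^{-k-1}.
\]
The $\xi_k$ are martingale differences with $|\xi_k|\le b-1$, and $V_k$ depends
only on $d_0,\dots,d_{k-1}$. Moreover $b^{k+1}(U-V_k)=\xi_k+\theta_k$ with
$0\le\theta_k\le1$, so $|U-V_k|\le b^{-k}$. For $x,y\in\R$ define the random
variables
\[
 P(x)=\sum_{k<K}\xi_k\psi_k(x),\qquad Q(y)=\sum_{k<K}\xi_k\psi_k(y-V_k),\qquad
 \Xi=\sum_{k<K}|\xi_k|.
\]
For fixed $x$ and $y$, the first two are sums of martingale differences bounded
by $Rb^2$. By \eqref{eq:azuma},
\begin{equation}\label{eq:PQ}
 \Pb(P(x)\le-K)\le\gamma,\qquad \Pb(Q(y)\ge K)\le\gamma .
\end{equation}

Next, $\sum_{d\in\mathbb Z}e^{-|d-t|}\le4$ for every real $t$. Summing over one
digit at a time, starting from the last, we see that the sum of $e^{-\Xi}$ over
all possible strings $d_0\dots d_{K-1}$ is at most $4^K$. So at most
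$(4e^4)^K\le e^{6K}$ strings have $\Xi\le4K$, and
\begin{equation}\label{eq:Xi}
 \Pb(\Xi\le4K)\le e^{-K}\le\gamma .
\end{equation}

Now let $x\in A$ and consider
\[
 Q(x+U)-P(x)=\sum_{k<K}\xi_k\big(\psi_k(x+U-V_k)-\psi_k(x)\big).
\]
If $B(x,b^{-k})\subset G_k$, the $k$th term equals
$\xi_k(\xi_k+\theta_k)\ge\xi_k^2-|\xi_k|\ge|\xi_k|-1$. For the remaining $k$ it
is at least $-b^2\ge|\xi_k|-1-2b^2$. By (ii), therefore,
$Q(x+U)-P(x)\ge\Xi-2K$. Together with \eqref{eq:PQ} and \eqref{eq:Xi} this gives
\begin{equation}\label{eq:onA}
 \Pb(Q(x+U)<K)\le2\gamma\qquad(x\in A).
\end{equation}

Finally, write $\eta*f=F_1+F_2$, where
\[
 F_1(y)=\Ex\big[f(y-U)\one_{\{Q(y)\ge K\}}\big],\qquad
 F_2(y)=\Ex\big[f(y-U)\one_{\{Q(y)<K\}}\big].
\]
H\"older's inequality and \eqref{eq:PQ} give
$F_1(y)^q\le\gamma^{q-1}\Ex f(y-U)^q$, so $\|F_1\|_q^q\le\gamma\|f\|_q^q$.
Jensen's inequality, the substitution $y=x+U$ and \eqref{eq:onA} give
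\[
 \|F_2\|_q^q\le\int_Af(x)^q\,\Pb(Q(x+U)<K)\,dx\le2\gamma\|f\|_q^q .\qedhere
\]
\end{proof}

\subsection{The heaviest points form a sparse set}

For $\mu$ as in Theorem~\ref{thm:frost}, put
\[
 \mu_r(x)=\frac{\mu(B(x,r))}{r},\qquad
 \alpha=\limsup_{r\to0}\frac{\log\sup_x\mu_r(x)}{\log(1/r)}\in[0,1].
\]
The theorem says that $\alpha=0$.

\begin{lemma}\label{lem:sparse}
Suppose that $\alpha>0$. Let $b\ge2$ be an integer and $\eps=\alpha/(24b^2)$.
There is $R$ such that, for all large $K$ and all $s\in[b^{-2K},b^{-K}]$, the
set $A_s=\{x:\mu_s(x)\ge s^{-\alpha+\eps}\}$ is $(b,R,K)$-sparse.
\end{lemma}

\begin{proof}
We first show that, for all large $R$,
\begin{equation}\label{eq:step}
 \mu_{r/R}(x)\le R^{\alpha+2\eps}\mu_r(x)\qquad(x\in\R,\ 0<r\le1).
\end{equation}
Evaluate \eqref{eq:ss}, with $\mathcal M_{r/2}$, on $B(x,r/R)$. A word $w$
contributes only if $J_w\subset B(x,r)$, so the contributing words have total
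weight at most $\mu(B(x,r))$. Each set $S_w^{-1}B(x,r/R)$ is a ball of radius at
most $2/(r_{\min}R)$. By the definition of $\alpha$, its mass is at most
$R^{-1+\alpha+2\eps}$ when $R$ is large. This proves \eqref{eq:step}.

Fix $R=b^\ell\ge6$ such that \eqref{eq:step} holds and $R^{2\eps}\ge16$. Call
$k$ \emph{flat at $x$} if $\mu_{b^{-k}}(x)\le16\mu_{Rb^{-k}}(x)$. Let $G_k$ be
the union of the balls $B(x,b^{-k})$ over all $x$ at which $k$ is not flat.

To check (i), let $r=b^{-k}$. It suffices to consider an interval $J$ of length
$Rr/2$ that meets $G_k$. Let $J^+$ be its closed $2r$-neighbourhood. Every
$z\in G_k\cap J$ is within $r$ of a point $x$ at which $k$ is not flat, and
$J^+\subset B(x,Rr)$. Hence
\[
 \mu(B(z,2r))\ge\mu(B(x,r))>\tfrac{16}{R}\,\mu(B(x,Rr))
 \ge\tfrac{16}{R}\,\mu(J^+).
\]
In particular $\mu(J^+)>0$. Since $\int_J\mu(B(z,2r))\,dz\le4r\mu(J^+)$, we get
$|G_k\cap J|\le Rr/4=|J|/2$.

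To check (ii), let $x\in A_s$ and let $F$ be the number of $k\in[\ell,K)$ that
are flat at $x$. Some residue class modulo $\ell$ contains at least $F/\ell$ of
them. Follow the scales $b^{-k}$ in this class, from the first one in $(1/R,1]$
to the one in $[s,Rs)$. At the first scale $\mu_{b^{-k}}(x)\le R$. Each step
multiplies this quantity by at most $R^{\alpha+2\eps}$, by \eqref{eq:step}, and
each flat step by at most $R^{2\eps}$. Passing from the last scale to $s$ costs
at most another factor $R$. Thus
\[
 s^{-\alpha+\eps}\le\mu_s(x)\le R^2s^{-\alpha-2\eps}R^{-\alpha F/\ell},
\]
so $b^{\alpha F}\le R^2s^{-3\eps}\le b^{2\ell+6\eps K}$. It follows that
$F\le2\ell/\alpha+K/(4b^2)$, and $F+\ell\le K/(2b^2)$ for large $K$.
\end{proof}

\subsection{Completing the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:frost}]
Suppose that $\alpha>0$, and let $\delta$ be the constant in the SESC. Choose an
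integer $m$ with $r_{\max}^{m\alpha/2}\le e^{-8}$, and then an integer
$b\ge\max\{2,\delta^{-m},r_{\min}^{-m}\}$. Take $\eps$ and $R$ from
Lemma~\ref{lem:sparse}, and put
\[
 q=\frac2\eps,\qquad
 \beta=\limsup_{r\to0}\frac{\log\|\mu_r\|_q}{\log(1/r)}.
\]
Since $\mu_{2r}\ge\mu_r(x)/2$ on $B(x,r)$, we have
$\beta\ge\alpha-1/q=\alpha-\eps/2\ge\alpha/2$.

These constants are now fixed, and we let $K\to\infty$. By the definition of
$\beta$,
\begin{equation}\label{eq:beta}
 \|\mu_t\|_q\le e^{o(K)}t^{-\beta}\qquad\text{uniformly for }b^{-2K}\le t\le2.
\end{equation}
We will improve this by an exponential factor at the scale $r=b^{-2K}$.

Let $n=mK$ and group the words of $\Sigma_n$ by their ratio $\rho=r_w$. There
are at most $(n+1)^{\#\mathcal I}=e^{o(K)}$ groups. By the choice of $m$ and
$b$, every such $\rho$ satisfies
\begin{equation}\label{eq:rho}
 |\rho|^{-\beta}\ge e^{8K},\qquad s:=r/|\rho|\in[b^{-2K},b^{-K}].
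\end{equation}
By \eqref{eq:ss}, $\mu_r=\sum_\rho\phi_\rho$, where
\[
 \phi_\rho(\rho x)=|\rho|^{-1}(\eta*\mu_s)(x),\qquad
 \eta=\sum_{w\in\Sigma_n,\ r_w=\rho}p_w\,\delta_{t_w/\rho},
\]
and $\delta_x$ is the unit mass at $x$. By the SESC, the points $t_w/\rho$ are
at least $b^{-K}$ apart. Each has mass $p_w\le|\rho|$.

Fix $\rho$. Let $\eta_j$ be the restriction of $\eta$ to $[j,j+1)$, and let
$M_j$ be its mass. At most $3/|\rho|$ of the $M_j$ are non-zero. The function
$\eta_j*\mu_s$ is supported in $[j-1,j+3]$, so
\begin{equation}\label{eq:pieces}
 \|\phi_\rho\|_q\le5|\rho|^{1/q-1}\Big(\sum_j\|\eta_j*\mu_s\|_q^q\Big)^{1/q}.
\end{equation}
Also $\mu(B(x,2|\rho|))\ge M_j$ for all $x\in\rho\cdot[j,j+1)$, so
\begin{equation}\label{eq:masses}
 |\rho|^{1/q-1}\Big(\sum_jM_j^q\Big)^{1/q}\le2\|\mu_{2|\rho|}\|_q
 \le e^{o(K)}|\rho|^{-\beta}.
\end{equation}

If $M_j\ge e^{7K}|\rho|$, then Lemma~\ref{lem:conv} applies to a translate of
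$\eta_j/M_j$ and the function $\mu_s\one_{A_s}$. The rest of $\mu_s$ is
supported in $[-1,2]$, so its $L^q$ norm is at most
$3s^{-\alpha+\eps}\le3b^{-K\eps/2}s^{-\beta}$. If $M_j<e^{7K}|\rho|$, we simply
use $\|\eta_j*\mu_s\|_q\le M_j\|\mu_s\|_q$. By \eqref{eq:beta}, in both cases
\[
 \|\eta_j*\mu_s\|_q\le e^{o(K)}s^{-\beta}\big(e^{-cK}M_j+e^{7K}|\rho|\big),
\]
where $c\in(0,1)$ depends only on $b$, $R$ and $q$. Insert this into
\eqref{eq:pieces} for those $j$ with $M_j\ne0$. Minkowski's inequality,
\eqref{eq:masses} and \eqref{eq:rho} give
\[
 \|\phi_\rho\|_q\le e^{o(K)}s^{-\beta}\big(e^{-cK}|\rho|^{-\beta}+e^{7K}\big)
 \le e^{-cK+o(K)}r^{-\beta}.
\]
Summing over $\rho$, we obtain $\|\mu_r\|_q\le e^{-cK+o(K)}r^{-\beta}$ for
$r=b^{-2K}$. As $\mu_t\le b^2\mu_r$ for $b^{-2}r\le t\le r$, it follows that
$\beta\le\beta-c/(2\log b)$, a contradiction.
\end{proof}

\section{Dimensions of the graph}\label{sec:graph}

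We return to the IFS \eqref{eq:S} and fix
$a\in(\frac12,1)\setminus\mathcal E$, with $\mathcal E$ as in
Theorem~\ref{thm:sep}. Note that $\sum_i|r_i|=\kappa=3^{s_0-1}>1$. As in
\cite{PB}, we use the weights $p_i=|r_i|/\kappa$ and the self-affine measure
$\nu=\sum_ip_if_i\nu$ on $\Ok$. Its projection to the vertical axis is the
self-similar measure $\mu$ with these weights, and Theorem~\ref{thm:frost}
applies to $\mu$. Below, $\eps\in(0,1)$ is arbitrary and $C$ denotes constants
depending only on $a$ and $\eps$.

\subsection{Hausdorff dimension of the graph}

Let $I\times J$ be a square of side $3^{-n}$. At most three words
$w\in\Sigma_n$ have $I_w\cap I\ne\emptyset$, and only these contribute to
$\nu(I\times J)=\sum_wp_w\,\nu(f_w^{-1}(I\times J))$. Each contributes at most
\[
 p_w\,\mu(S_w^{-1}J)
 \le C\,\frac{|r_w|}{\kappa^n}\Big(\frac{3^{-n}}{|r_w|}\Big)^{1-\eps}
 \le C3^{-n(s_0-\eps)}.
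\]
The mass distribution principle gives
\begin{equation}\label{eq:lower}
 \dimH\Ok\ge s_0 .
\end{equation}

\subsection{Upper bounds for the graph and the level sets}

Both upper bounds come from counting the cylinders that meet a horizontal line.
This is a direct form of the link between slices, projected measures and Assouad
dimension used in \cite{ABK,FJ}. Put
\[
 N_k(y)=\#\{v\in\Sigma_k:y\in J_v\}.
\]

\begin{lemma}\label{lem:count}
We have $N_k(y)\le C3^{k(s_0-1+\eps)}$ for all $y\in\R$ and $k\ge0$.
\end{lemma}

\begin{proof}
The words of $\Sigma_k$ have at most $k+1$ different ratios $\rho$, and each
satisfies $|\rho|\ge(2a-1)^k$. If $N$ words of ratio $\rho$ have $y\in J_v$,
then \eqref{eq:ss} gives, for any $\eps'\in(0,1)$,
\[
 N|\rho|\kappa^{-k}\le\mu(B(y,|\rho|))\le C_{\eps'}|\rho|^{1-\eps'}.
\]
Hence $N_k(y)\le C_{\eps'}(k+1)\kappa^k(2a-1)^{-\eps'k}$. Now take $\eps'$
small.
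\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $I\times J$ be a square of side $3^{-n}$, and let $w\in\Sigma_n$ be one of
the at most three words with $I_w\cap I\ne\emptyset$. The part of $\Ok$ in
$I_w\times J$ lies in the rectangles $I_{wv}\times(J_{wv}\cap J)$,
$v\in\Sigma_k$. The number of squares of side $3^{-n-k}$ needed to cover them is
at most
\[
 \sum_{v\in\Sigma_k}\big(1+3^{n+k}|J_{wv}\cap J|\big)
 =3^k+3^{n+k}\int_JN_k(S_w^{-1}y)\,dy\le C3^{k(s_0+\eps)}.
\]
So $\dimA\Ok\le s_0$, and the theorem follows from \eqref{eq:lower} and
\eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $w\in\Sigma_n$, the set $L_y\cap I_w$ is covered by the intervals $I_{wv}$
with $v\in\Sigma_k$ and $y\in J_{wv}$. They have length $3^{-n-k}$, and their
number is $N_k(S_w^{-1}y)\le C3^{k(s_0-1+\eps)}$. So $\dimA L_y\le s_0-1$, and
\eqref{eq:chain} gives the other inequalities.
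\end{proof}

\section{Dimension of Lebesgue typical level sets}\label{sec:typ}

As in \cite{PB}, we pass to a homogeneous subsystem with an absolutely
continuous measure and finish with the Lebesgue density theorem. The idea of
convolving a measure of full dimension with one that has Fourier decay is due to
Shmerkin \cite{Sh14}. Here the density is in $L^2$, which lets us write down
measures on the level sets explicitly.

With $\mathcal K$ as in Theorem~\ref{thm:EK}, let
\[
 \mathcal E'=\mathcal E\cup\big\{a\in(\tfrac12,1):a^i(2a-1)^j\in\mathcal K
 \text{ for some integers }i\ge1,\ j\ge0\big\}.
\]
Each map $a\mapsto a^i(2a-1)^j$ has positive derivative on $(\frac12,1)$, so
$\dimH\mathcal E'=0$. Fix $a\in(\frac12,1)\setminus\mathcal E'$ and
$0<t<s_0-1$.

Since $3^t<\kappa$, there is $m$ with $a\kappa^{m-1}/m\ge3^{mt}$. Split
$\Sigma_{m-1}$ into $m$ classes according to the number of occurrences of the
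letter $2$. One class $W$ satisfies $\sum_{w\in W}|r_w|\ge\kappa^{m-1}/m$. All
words in $V=\{w1,w3:w\in W\}$ have the same ratio $\lambda$, and
\begin{equation}\label{eq:W}
 |\lambda|\notin\mathcal K,\qquad |\lambda|\,\#W\ge1,\qquad
 \Lambda:=|\lambda|\,\#V>3^{mt}.
\end{equation}

\begin{lemma}\label{lem:L2}
The self-similar measure $\omega$ of $\{S_v\}_{v\in V}$ with equal weights has a
density $h\in L^2$.
\end{lemma}

\begin{proof}
The difference $\tau=t_{w3}-t_{w1}=\lambda(1-a)/a$ does not depend on $w\in W$.
Hence $\omega=\omega_1*\omega_2$, where $\omega_1$ is the self-similar measure
of $\{S_{w1}\}_{w\in W}$ with equal weights, and $\omega_2$ is the law of
$\tau\sum_{k\ge0}\lambda^kX_k$ with $X_k$ independent and uniform on $\{0,1\}$.
By Theorem~\ref{thm:EK},
\[
 |\widehat\omega_2(\xi)|=\prod_{k\ge0}|\cos(\lambda^k\tau\xi/2)|
 \le C|\xi|^{-\sigma}
\]
for some $\sigma\in(0,1)$. The system $\{S_{w1}\}_{w\in W}$ inherits the SESC,
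and its weights are at most $|\lambda|$ by \eqref{eq:W}. By
Theorem~\ref{thm:frost}, $\omega_1$ satisfies \eqref{eq:energy}. Since
$|\widehat\omega|^2\le|\widehat\omega_1|^2|\widehat\omega_2|$, we get
$\widehat\omega\in L^2$.
\end{proof}

\begin{lemma}\label{lem:pos}
There is a Borel set $Y\subset[0,1]$ with $|Y|>0$ such that $\dimH L_y\ge t$ for
all $y\in Y$.
\end{lemma}

\begin{proof}
Take $h$ to be Borel, non-negative and zero outside $[0,1]$. For $v\in V^n$ put
$h_v(y)=\Lambda^{-n}h(S_v^{-1}y)$. By self-similarity, for almost every $y$ we
have $h_v(y)=\sum_{u\in V}h_{vu}(y)$ for all $v$. So the numbers $h_v(y)$ are
the cylinder masses of a measure $\nu_y$ on $V^{\mathbb N}$, of total mass
$h(y)$. A sequence $\mathbf v\in V^{\mathbb N}$ with prefixes
$\mathbf v|_n\in V^n$ codes the point $\bigcap_nI_{\mathbf v|_n}$. Since
$h_v(y)>0$ forces $y\in J_v$, this point lies in $L_y$ for $\nu_y$-almost every
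$\mathbf v$.

A change of variables gives
$\int\sum_{v\in V^n}h_v(y)^2\,dy=\Lambda^{-n}\|h\|_2^2$. By \eqref{eq:W}, it
follows that
\[
 \int\sum_{n\ge0}3^{mnt}h_{\mathbf v|_n}(y)\,d\nu_y(\mathbf v)
 =\sum_{n\ge0}3^{mnt}\sum_{v\in V^n}h_v(y)^2<\infty
\]
for almost every $y$. Let $Y$ be the set of such $y$ with $h(y)>0$. For
$y\in Y$ there are a constant $C$ and a set of positive $\nu_y$-measure on which
$h_{\mathbf v|_n}(y)\le C3^{-mnt}$ for all $n$. Restrict $\nu_y$ to this set and
push it forward by the coding map. We obtain a non-zero measure on $L_y$ that
gives mass at most $3C\cdot3^{-mnt}$ to every interval of length $3^{-mn}$. The
mass distribution principle gives $\dimH L_y\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $Y^*=\bigcup_wS_w(Y)$, where $w$ runs over all finite words in $\{1,2,3\}$.
By \eqref{eq:T} we have $g_w(L_y)\subset L_{S_w(y)}$, so $\dimH L_y\ge t$ for
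every $y\in Y^*$.

The intervals $J_1,J_2,J_3$ cover $[0,1]$. So, for every $y\in[0,1]$ and
$0<r<1$, there is $w\in\mathcal M_r$ with $y\in J_w$, and then
\[
 |Y^*\cap B(y,r)|\ge|S_w(Y)|\ge(2a-1)\,r\,|Y|.
\]
Thus $[0,1]\setminus Y^*$ has no density points, and so it is a null set.
Letting $t\uparrow s_0-1$ along a sequence, we get $\dimH L_y\ge s_0-1$ for
almost every $y$. Theorem~\ref{thm:2} supplies the reverse inequality.
\end{proof}

\end{document}
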